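\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\tX}{\widetilde X}
\newcommand{\tY}{\widetilde Y}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Pavg}{\mathbb{P}_{\mathrm{Avg}}}
\newcommand{\Pmax}{\mathbb{P}_{\mathrm{Max}}}
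\newcommand{\Ccau}{C_{\mathsf{cau}}}
\newcommand{\outline}{\noindent\textit{\underline{Outline of Proof}:} }
\newcommand{\titledbox}[2]{\begin{center}\fbox{\begin{minipage}{0.94\textwidth}\begin{center}\textbf{#1}\end{center}#2\end{minipage}}\end{center}}

\title{An Explicit Capacity Formula for Quadratically Constrained\\ Channels with Causal Adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alice sends Bob a real codeword of power at most $P$. A jammer James watches the symbols as they are sent and adds noise of power at most $N$. Li, Dey, Jaggi, Langberg and Sarwate described the capacity of this channel as the limit superior of a sequence of max--min problems of growing dimension, and bounded it numerically.

We determine the capacity explicitly for all $P$ and $N$. It is $\frac12\log(P/N)$ for $P/N\ge 5.3566\ldots$ and zero for $P/N\le2$. In between, it is given by the renewal function of the uniform distribution, and the unique optimal power profile is first constant and then strictly increasing. The same formula, with one constant changed, gives the capacity under list decoding for every fixed list size. We also determine exactly when the strong converse holds, and show that deterministic codes cannot achieve a positive capacity of this channel under unique decoding.
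\end{abstract}

\section{Introduction}

Alice has a message for Bob and $n$ uses of a real-valued channel in which to deliver it. She picks a codeword $\bx=(x_1,\dots,x_n)$, possibly with the help of private coins. A jammer James knows her code. At time $t$ he has seen $x_1,\dots,x_t$ and must commit to a noise symbol $s_t$. Bob, who shares no secret with Alice, decodes from $\by=\bx+\bs$. Both signals have limited energy:
\begin{equation}\label{eq:constraints}
\|\bx\|^2\le nP,\qquad \|\bs\|^2\le nN .
\end{equation}

The main theorem of Li, Dey, Jaggi, Langberg and Sarwate~\cite{LDJLS} states that the capacity is $\Ccau=\limsup_n C_n$. Here $C_n$ is the value of a max--min problem over the per-symbol powers of Alice and James. That leaves two questions open: \emph{what is this limit, and how should Alice spread her energy over time?} We answer both. For example, let $a=1.6783\ldots$ be the positive root of $e^a=2(1+a)$. Then, in nats,
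\begin{equation}\label{eq:intro}
\Ccau=\begin{cases}
\dfrac12\ln\dfrac PN, & P/N\ge e^a=5.3566\ldots,\\[3mm]
\dfrac a2\left(\dfrac{P-2N}{2aN}\right)^{1/(1+a)}, & 2.231\le P/N\le e^a .
\end{cases}
\end{equation}
Formula \eqref{eq:Gamma} below covers all $P/N$.

\subsection{Related Work}

The monograph~\cite{survey} surveys adversarial channels. The closest models differ in what James sees.

\paragraph{Oblivious} If he sees nothing, the capacity is $\frac12\ln(1+P/N)$ for $P>N$ and zero otherwise~\cite{CN}.

\paragraph{Omniscient} If he sees the whole codeword in advance, the problem is one of sphere packing. Positive rates are possible exactly when $P>2N$~\cite{Blachman}. For lists of size $L$ the threshold becomes $N<\frac{L}{L+1}P$; see~\cite{BF,ZV}.

\paragraph{Causal} For binary channels, the babble-and-push attack of Dey et al.~\cite{DJLS13} is matched by the chunk-wise stochastic codes of Chen, Jaggi and Langberg~\cite{CJL}. Li et al.~\cite{LDJLS} carried both ideas over to the constraints \eqref{eq:constraints}, using a scaled Gaussian babble (see also~\cite{Sarwate}). They bounded $C_n$ and found that two power levels can beat one. Zhang et al.~\cite{ZJLS} characterized the capacity of a broad class of finite-alphabet causal channels, again by an optimization over chunk-wise strategies, and left its computation for future work. Stochastic and deterministic encoders have been separated for delayed erasures~\cite{DJLS16} and for authentication~\cite{BPDK}. We know of no earlier explicit formula for $\Ccau$, and of no earlier determination of the capacity of this channel for a fixed list size $L\ge2$.

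\subsection{Main Contributions}

Let Bob output a list of at most $L$ messages, so that $L=1$ is the setting of~\cite{LDJLS}. Define $\theta$, $a>0$ and $\kappa=\kappa_L$ by
\begin{equation}\label{eq:constants}
\theta=\frac{L}{L+1},\qquad (1+a)e^{-a}=\theta,\qquad \kappa=e^a .
\end{equation}
For $y\ge0$ put
\begin{equation}\label{eq:UV}
U(y)=\sum_{j=0}^{\lfloor y\rfloor}\frac{(j-y)^j}{j!}\,e^{y-j},\qquad
V(y)=1+\int_0^y\kappa^{z}\,U'(z)\,dz .
\end{equation}
Both functions increase from $1$ to $\infty$ and are elementary on each interval $[j,j+1]$.

\titledbox{The Capacity Formula}{
\begin{equation}\label{eq:Gamma}
\Gamma_L\!\left(\frac PN\right)=\begin{cases}
0, & P/N\le 1/\theta,\\[2mm]
\dfrac{a}{2U(\xi)}\ \text{ with }\ V(\xi)=\dfrac{a}{\kappa\,(\theta-N/P)}, & 1/\theta<P/N<\kappa,\\[4mm]
\dfrac12\ln\dfrac PN, & P/N\ge\kappa .
\end{cases}
\end{equation}}

\begin{itemize}
\item \textit{\underline{Optimization}:} We recast the limiting max--min problem as a zero-sum game and exhibit a saddle point (Theorem~\ref{thm:saddle}).
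\item \textit{\underline{Converse}:} No rate above $\Gamma_L$ is achievable. For $L=1$ we give an explicit lower bound on the error probability (Theorem~\ref{thm:converse}).
\item \textit{\underline{Achievability}:} Every rate below $\Gamma_L$ is achievable with exponentially small maximal error (Theorem~\ref{thm:ach}). To handle $L\ge2$, the decoder combines list decoding with successive cancellation.
\item \textit{\underline{Channel Capacity}:} The capacity is therefore $\Gamma_L$, and $C_n=\Gamma_1+O(1/n)$. The strong converse fails exactly when $1<P/N<\kappa_L$. For $L=1$, $P>2N$ and rates near capacity, error probability $\varepsilon$ takes $\Theta(\log(1/\varepsilon))$ private random bits.
\end{itemize}
We build on the attack and the code ensemble of~\cite{DJLS13,CJL,LDJLS}, but do not assume the theorems of those papers.

\subsection{Outline}
Section~\ref{sec:model} fixes the model and Section~\ref{sec:results} states the results. Section~\ref{sec:solution} solves the optimization. Sections~\ref{sec:converse} and~\ref{sec:ach} prove the converse and the achievability. The remaining proofs are in the appendix.

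\section{Model and Preliminaries}\label{sec:model}

\subsection{Notation}
Logarithms are natural, and rates are in nats except in Table~\ref{tab:values}. We write $z^+=\max(z,0)$ and $\ln^+z=(\ln z)^+$. Vectors are bold. The prefix and suffix of $\bX$ at time $m$ are $\bX_{\le m}$ and $\bX_{>m}$, and $\circ$ denotes concatenation. The numbers $P,N>0$ and the integer $L\ge1$ are fixed. We often use \eqref{eq:constants} in the form $\theta\kappa=1+a$.

\subsection{Communication Model}
A \emph{code} of block-length $n$ and rate $R$ has a finite message set $\cW$ with $|\cW|\ge e^{nR}$. The encoder maps a message to a random $\bX\in\mathbb R^n$ with $\|\bX\|^2\le nP$. The decoder, which may be randomized, maps the received word to a set of at most $L$ messages. It errs if this set misses the transmitted message.

A \emph{causal attack} chooses each $S_t$ as a measurable function of $X_1,\dots,X_t$ and of James' own independent randomness. It must always satisfy $\sum_tS_t^2\le nN$.

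\begin{definition}[\textit{Probability of Error}]
$\Pavg$ is the supremum over causal attacks of the error probability for a uniformly random message $W$. $\Pmax$ is the supremum over messages $w$ and causal attacks of the error probability when $w$ is sent.
\end{definition}

Under $\Pmax$, James in effect knows the message, and $\Pavg\le\Pmax$. A rate is \emph{achievable} if the error probability tends to zero along some sequence of codes of that rate with $n\to\infty$. The capacity $\Ccau^{(L)}$ is the supremum of the achievable rates, and $\Ccau=\Ccau^{(1)}$.

\subsection{Two Renewal Functions}
Let $\Sigma_j$ be the sum of $j$ independent uniform variables on $[0,1]$, with $\Sigma_0=0$. The functions in \eqref{eq:UV} can also be defined by
\[
U(y)=\sum_{j\ge0}\Pr(\Sigma_j\le y),\qquad V(y)=\sum_{j\ge0}\E\big[\kappa^{\Sigma_j}\one\{\Sigma_j\le y\}\big].
\]
These vanish for $y<0$, equal $1$ at $y=0$, and are continuous on $[0,\infty)$. The measures $dU$ and $dV=\kappa^y\,dU$ each have a unit atom at $0$. Conditioning on the first summand gives, for $y\ge0$,
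\begin{equation}\label{eq:renewal}
U(y)=1+\int_0^1U(y-v)\,dv,\qquad V(y)=1+\int_0^1\kappa^vV(y-v)\,dv .
\end{equation}
Hence $U'(y)=U(y)-U(y-1)$ for $y>0$, $y\ne1$. Solving this on successive unit intervals gives the classical sum in \eqref{eq:UV}. Since $U$ is nondecreasing, \eqref{eq:renewal} also gives
\begin{equation}\label{eq:Uprime}
1\le U'(y)=U(y)-U(y-1)\le U(y).
\end{equation}
The elementary renewal theorem~\cite[Ch.~XI]{Feller} says that $U(y)/y\to2$ as $y\to\infty$.

\section{Main Results}\label{sec:results}

\subsection{Optimization Formalism}

We rescale time to $[0,1]$. We fix the rate and ask how much energy James needs.

\begin{definition}[\textit{Profiles and Plans}]
A \emph{profile} is a measurable $p:[0,1]\to[0,\infty)$ with $\int_0^1p=1$. An \emph{$R$-plan} is a pair $A=(\tau,u)$, where $\tau\in[0,1]$ and $u:[0,\tau]\to[0,\infty)$ is measurable with $\int_0^\tau u\le2R$. Its \emph{price} at time $s$ and its \emph{cost} against $p$ are
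\[
c_A(s)=\begin{cases}e^{-u(s)},&s\le\tau,\\ \theta,&s>\tau,\end{cases}
\qquad J(p,A)=\int_0^1p(s)\,c_A(s)\,ds .
\]
\end{definition}

For $0<R<a/2$ let $\xi=\xi(R)>0$ solve $U(\xi)=a/(2R)$. For $R\ge a/2$ put $\xi=0$. Define
\begin{equation}\label{eq:nu}
\nu(R)=\begin{cases}\theta-\dfrac{a}{\kappa V(\xi)},&0<R<a/2,\\[3mm] e^{-2R},&R\ge a/2.\end{cases}
\end{equation}
On $(0,a/2)$ we have $\nu'(R)=-2\kappa^{\xi-1}U(\xi)^2/V(\xi)^2$, because $dV=\kappa^y\,dU$. At $R=a/2$ both branches have value $1/\kappa$ and slope $-2/\kappa$. So $\nu$ maps $(0,\infty)$ onto $(0,\theta)$ and has a continuous negative derivative. For $N<\theta P$, formula \eqref{eq:Gamma} says that $\Gamma_L(P/N)=\nu^{-1}(N/P)$.

Alice's candidate profile is
\begin{equation}\label{eq:pstar}
p^*(s)=\frac{U(\xi)}{V(\xi)}\,\kappa^{h(s)},\qquad h(s)=\min\{y\ge0:\ U(y)\ge s\,U(\xi)\}.
\end{equation}
For $R\ge a/2$ it is identically $1$. For $R<a/2$ it is continuous, constant on $[0,2R/a]$, and strictly increasing afterwards.

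\begin{theorem}[\textit{Saddle Point}]\label{thm:saddle}
Let $R>0$. Then $\sup_p\inf_AJ(p,A)=\nu(R)$, where $A$ ranges over $R$-plans. More precisely:
\begin{enumerate}
\item[(i)] There is a random $R$-plan $A^*$ with $\E\,c_{A^*}(s)=\nu(R)$ for every $s\in[0,1]$.
\item[(ii)] $p^*$ is a profile, and $J(p^*,A)\ge\nu(R)$ for every $R$-plan $A$.
\item[(iii)] Up to null sets, $p^*$ is the only profile with the property in (ii).
\item[(iv)] If $R<a/2$, then $\nu(R)<e^{-2R}$.
\end{enumerate}
\end{theorem}

\outline Both equations in \eqref{eq:renewal} are used. The first shows that a one-parameter family of plans has rate exactly $R$. The second shows that each player can make the other indifferent. See Section~\ref{sec:solution}. \hfill$\blacksquare$

\medskip
In particular, no profile with finitely many levels is optimal when $1/\theta<P/N<\kappa$.

\subsection{Intuition behind the Formalism}
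This subsection is motivation only. James can \emph{babble}, spending a fraction $e^{-u}$ of Alice's current power and letting $u/2$ nats per symbol through. If fewer than $nR$ nats have passed, he can then pick $L$ other plausible codewords and \emph{push} the signal to the centroid of all $L+1$. This costs a fraction $\theta$ of Alice's remaining energy.

For a given switching time, his best babble is reverse water-filling at some level $\alpha$. Switching slightly later leaves his cost unchanged when Alice's current power is $\kappa\alpha$. The level rises with the switching time, so Alice must keep raising her power to keep him indifferent. If time is written as a function of $\log_\kappa$ of the power, this condition becomes the renewal equation for $U$.

\subsection{Converse}

\begin{theorem}[\textit{Converse}]\label{thm:converse}
Let $R>\Gamma_L(P/N)$. Every sequence of codes of rate $R$ with $n\to\infty$ satisfies the following.
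\begin{enumerate}
\item[(i)] $\liminf\Pavg>0$.
\item[(ii)] If $L=1$, then $\liminf\Pavg\ge\frac12\big(1-\nu(R)P/N\big)$.
\item[(iii)] If $R>\frac12\ln^+(P/N)$, then $\Pavg\to1$.
\end{enumerate}
\end{theorem}

\outline By Theorem~\ref{thm:saddle}(i), some plan is affordable on average against the given code. James matches his babble variance to a running prediction of Alice's power. His energy is then controlled by one quantity that is common to all plausible codewords. See Section~\ref{sec:converse}. \hfill$\blacksquare$

\subsection{Achievability}

\begin{theorem}[\textit{Achievability}]\label{thm:ach}
Let $0<R<\Gamma_L(P/N)$. There are constants $\beta,b_0>0$ such that, for all large $n$ and all $\varepsilon\in[e^{-\beta n},\frac12]$, some code of rate $R$ has $\Pmax\le\varepsilon$ and an encoder that uses at most $b_0\ln(1/\varepsilon)$ fair random bits.
\end{theorem}

\outline Alice uses a constant number of independently randomized chunks, with energies following $p^*$. Bob grows a list chunk by chunk and partly cancels the codewords already on it. See Section~\ref{sec:ach}. \hfill$\blacksquare$

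\medskip
Theorems~\ref{thm:converse} and~\ref{thm:ach} give the main result.

\begin{corollary}[\textit{Channel Capacity}]\label{cor:capacity}
For all $P,N>0$ and $L\ge1$, under either error criterion, $\Ccau^{(L)}=\Gamma_L(P/N)$.
\end{corollary}

We say that the \emph{strong converse} holds if $\Pavg\to1$ at every rate above capacity.

\begin{corollary}[\textit{Strong Converse}]
The strong converse holds if and only if $P\le N$ or $P\ge\kappa_LN$.
\end{corollary}
\begin{proof}
In these two ranges $\Gamma_L=\frac12\ln^+(P/N)$, and Theorem~\ref{thm:converse}(iii) applies. Otherwise $\Gamma_L<\frac12\ln(P/N)$, either because $\Gamma_L=0$ or by Theorem~\ref{thm:saddle}(iv). Since $\kappa_{L'}\to1$ as $L'\to\infty$, some $L'$ has $\Gamma_{L'}=\frac12\ln(P/N)$. At any rate in between, Bob can decode to a list of size $L'$ and output a random member. He succeeds with probability at least $1/L'-o(1)$.
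\end{proof}

The amount of randomness in Theorem~\ref{thm:ach} has the right order.

\begin{theorem}[\textit{Private Randomness}]\label{thm:random}
Let $L=1$ and $P>2N$. There are $R_0<\Ccau$ and $c>0$ such that, for all large $n$ and all $b\ge0$, every code of rate $R_0$ whose encoder is a function of the message and $b$ fair random bits has $\Pavg\ge c\,2^{-b}$. In particular, deterministic encoders do not achieve capacity, even under average error.
\end{theorem}

\outline If James guesses the random bits, he learns the codeword while Alice still has energy left. From then on he can halve the cost of babbling. See Appendix~\ref{app:random}. \hfill$\blacksquare$

\subsection{Analytical Bounds on $C_n$}
The quantity $C_n$ of~\cite[(P1)]{LDJLS} is
\begin{equation}\label{eq:Cn}
C_n=\sup_{(P_t)}\ \inf_{m,(N_t)}\ \frac1{2n}\sum_{t\le m}\ln\frac{P_t}{N_t}
\qquad\text{subject to}\qquad \sum_{t\le m}N_t+\frac12\sum_{t>m}P_t\le nN .
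\end{equation}
Here $P_t>0$, $\sum_{t\le n}P_t=nP$, $1\le m\le n$, and $0<N_t\le P_t$ for $t\le m$.\footnote{In~\cite{LDJLS} Alice's constraint is printed as an inequality, but $nP-\sum_{t\le m}P_t$ is treated as the energy she has yet to send. We therefore read it as an equality. We have eliminated the variables $N_t$ with $t>m$, which may be set to $P_t/2$.}

\begin{theorem}[\textit{Convergence}]\label{thm:Cn}
For all $P,N>0$ we have $\Gamma_1(P/N)\le C_n\le\Gamma_1(P/N)+O(1/n)$.
\end{theorem}

\outline We discretize the saddle point. See Section~\ref{sec:discrete}. \hfill$\blacksquare$

\subsection{Evaluation of the Formula}
On $[0,1]$ we have $U(y)=e^y$ and $V=(a+U^{1+a})/(1+a)$. Substituting in \eqref{eq:Gamma} gives
\[
\Gamma_L=\frac a2\left(\frac{\theta P-N}{aN}\right)^{1/(1+a)}\qquad\text{for}\qquad \frac1\theta\Big(1+\frac a{e\kappa}\Big)\le\frac PN\le\kappa ,
\]
which contains the second line of \eqref{eq:intro}. For large $y$, \eqref{eq:Uprime} gives $\kappa^{y-1}\le V(y)\le\kappa^yU(y)$, so $\ln V(y)\sim ay$. Together with $U(y)\sim2y$, this shows that the capacity vanishes only logarithmically at the threshold:
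\[
\Gamma_L\sim\frac{a^2}{4\ln\frac1{\theta-N/P}}\qquad\text{as }N/P\uparrow\theta .
\]
The first values of $\kappa_L$ are $\kappa_1\approx5.357$, $\kappa_2\approx3.283$ and $\kappa_3\approx2.615$. Table~\ref{tab:values} compares the formula with the numerical bounds of~\cite{LDJLS}.

\begin{table}[h]
\centering
\begin{tabular}{cccc}
\toprule
$N/P$ & lower bound in~\cite{LDJLS} & $\Gamma_1$ & best upper bound in~\cite{LDJLS}\\
\midrule
0.1 & 1.6610 & 1.6610 & 1.6610\\
0.2 & 1.1608 & 1.1609 & 1.1610\\
0.3 & 0.8531 & 0.8577 & 0.8594\\
0.4 & 0.5707 & 0.5947 & 0.6022\\
\bottomrule
\end{tabular}
\caption{The capacity and the reported bounds on $C_{200}$, in bits.}\label{tab:values}
\end{table}

\section{Solution of the Optimization}\label{sec:solution}

\subsection{The Saddle Point}
For $w\ge0$ let $g(w)=\theta-\kappa^{-(1-w)^+}$.

\begin{lemma}\label{lem:identities}
For every $z\ge0$,
\[
\int_{[0,z]}(1-z+y)^+\,dU(y)=1,\qquad \int_{[0,z]}g(z-y)\,dV(y)=\frac a\kappa .
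\]
\end{lemma}
\begin{proof}
Using $\theta\kappa=1+a$, we have for $w\ge0$
\[
(1-w)^+=1-\int_0^1\one\{v\le w\}\,dv,\qquad
g(w)=\frac a\kappa\Big(1-\int_0^1\kappa^v\one\{v\le w\}\,dv\Big).
\]
Put $w=z-y$, integrate over $y$, and apply \eqref{eq:renewal}.
\end{proof}

The next lemma is the usual reverse water-filling condition.

\begin{lemma}\label{lem:water}
(a) For numbers $p,\alpha>0$, the minimum of $pe^{-u}+\alpha u$ over $u\ge0$ is attained at $u=\ln^+(p/\alpha)$.

(b) If $(\tau,u)$ minimizes $J(p,\cdot)$ among $R$-plans, then $pe^{-u}$ is almost everywhere constant on $\{s\le\tau:u(s)>0\}$.
\end{lemma}
\begin{proof}
Part (a) follows by differentiation. For (b), fix $\eta>0$ and let $\psi$ be bounded, supported on $\{u>\eta\}$, with $\int\psi=0$. Then $(\tau,u+\epsilon\psi)$ is an $R$-plan for small $|\epsilon|$. Differentiating at $\epsilon=0$ gives $\int pe^{-u}\psi=0$. So $pe^{-u}$ is almost everywhere constant on $\{u>\eta\}$. Now let $\eta\to0$.
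\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:saddle}]
\emph{The case $R\ge a/2$.} The plan with $\tau=1$ and $u\equiv2R$ gives (i). Put $\alpha=e^{-2R}$. By Lemma~\ref{lem:water}(a), $e^{-u}+\alpha u\ge\alpha(1+2R)$ for all $u\ge0$. Also $\theta\ge\alpha(1+2R)$, because $(1+v)e^{-v}$ decreases for $v\ge0$. Hence every $R$-plan has $J(1,A)\ge\alpha(1+2R)-2R\alpha=\alpha$, which is (ii). If a profile $p$ has the property in (ii), then the constant plan minimizes $J(p,\cdot)$. By Lemma~\ref{lem:water}(b), $p$ is constant, which is (iii).

\medskip
\emph{The case $R<a/2$.} For $z\in[0,\xi]$ let $\tau_z=U(z)/U(\xi)$. Then $h(s)\le z$ if and only if $s\le\tau_z$. So for bounded measurable $f$,
\begin{equation}\label{eq:change}
\int_0^{\tau_z}f(h(s))\,ds=\frac1{U(\xi)}\int_{[0,z]}f(y)\,dU(y).
\end{equation}
In particular $\int_0^1p^*=1$. Define
\[
A_z=(\tau_z,u_z),\qquad u_z(s)=a\,\big(1-z+h(s)\big)^+\in[0,a].
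\]
By \eqref{eq:change} and Lemma~\ref{lem:identities}, $\int_0^{\tau_z}u_z=a/U(\xi)=2R$. Thus $A_z$ is an $R$-plan, with price
\begin{equation}\label{eq:price}
c_{A_z}(s)=\theta-g(z-h(s))\,\one\{h(s)\le z\}.
\end{equation}

(i) Let $Z\in[0,\xi]$ be random, with $\Pr(\xi-Z\le y)=V(y)/V(\xi)$ for $0\le y\le\xi$. Put $A^*=A_Z$. By \eqref{eq:price} and Lemma~\ref{lem:identities} at the point $\xi-h(s)$,
\[
\E\,c_{A^*}(s)=\theta-\frac1{V(\xi)}\int_{[0,\,\xi-h(s)]}g(\xi-h(s)-y)\,dV(y)=\theta-\frac a{\kappa V(\xi)}=\nu(R).
\]

(ii) By \eqref{eq:change}, \eqref{eq:price} and Lemma~\ref{lem:identities}, every $z\in[0,\xi]$ satisfies
\[
J(p^*,A_z)=\theta-\frac1{V(\xi)}\int_{[0,z]}g(z-y)\,dV(y)=\nu(R).
\]
Let $A=(\tau,u)$ be any $R$-plan. Suppose first that $\tau\ge\tau_0$, so that $\tau=\tau_z$ for some $z$. With $\alpha=p^*(0)\kappa^{z-1}$ we have $u_z=\ln^+(p^*/\alpha)$. Lemma~\ref{lem:water}(a) gives
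\[
\int_0^\tau p^*e^{-u}\ge\int_0^\tau(p^*e^{-u}+\alpha u)-2R\alpha\ge\int_0^\tau(p^*e^{-u_z}+\alpha u_z)-2R\alpha=\int_0^\tau p^*e^{-u_z}.
\]
Hence $J(p^*,A)\ge J(p^*,A_z)=\nu(R)$.

If $\tau<\tau_0$, take $\alpha=p^*(0)/\kappa$. On $[0,\tau]$ we have $p^*=\kappa\alpha$, so $p^*e^{-u}+\alpha u\ge\alpha(1+a)=\theta p^*$. Therefore $J(p^*,A)\ge\theta-2R\alpha=\nu(R)$.

(iii) Let $p$ have the property in (ii). By (i), $\E J(p,A_Z)=\nu(R)$, so $A_Z$ almost surely minimizes $J(p,\cdot)$. The law of $Z$ has an atom at $\xi$ and a positive density on $(0,\xi)$. We can therefore pick minimizers $A_{z_1},\dots,A_{z_k}$ with $0<z_1<\dots<z_k=\xi$, $z_1<1$ and $z_{i+1}-z_i<1$. By Lemma~\ref{lem:water}(b), $p\kappa^{-h}$ is almost everywhere constant on each set $\{s:z_i-1<h(s)\le z_i\}$. These sets cover $[0,1]$, and consecutive ones overlap in positive measure. So $p$ is a multiple of $\kappa^h$, and $p=p^*$.

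(iv) The plan $\tau=1$, $u\equiv2R$ costs $e^{-2R}$ against $p^*$. Since $p^*$ is not constant, Lemma~\ref{lem:water}(b) shows that this plan is not a minimizer. The minimum is $\nu(R)$.
\end{proof}

\subsection{Robustness under Discretization}\label{sec:discrete}
A plan is a \emph{$K$-step plan} if $\tau=m/K$ for an integer $m$, and $u$ has a constant value $u_k$ on each cell $(\frac{k-1}K,\frac kK]$ with $k\le m$. Its price on cell $k$ is $c_k=e^{-u_k}$ for $k\le m$ and $c_k=\theta$ for $k>m$. Let $B=B(R)=\kappa^\xi U(\xi)^2$, which is continuous in $R$.

\begin{lemma}\label{lem:discrete}
Let $R>0$ and $K\ge1$.
\begin{enumerate}
\item[(a)] There is a random $K$-step $R$-plan with $\E c_k\le\nu(R)+B/K$ for all $k$. It always has $m\ge1$ and $u_k\le\max(a,2R)$, and $\Pr(m=K)\ge1/V(\xi)$.
\item[(b)] The averages $p_1,\dots,p_K$ of $p^*$ over the cells satisfy $0<p_k\le B$ and $\sum_kp_k=K$. Every $K$-step $R$-plan has $\frac1K\sum_kp_kc_k\ge\nu(R)$.
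\end{enumerate}
\end{lemma}
\begin{proof}
Part (b) holds because $p^*\le\kappa^\xi U(\xi)$ and $\frac1K\sum_kp_kc_k=J(p^*,A)$ for a $K$-step plan $A$. For $R\ge a/2$, the constant plan proves (a).

For $R<a/2$, take $A_Z$ and round $\tau_Z$ up to a multiple $m/K$ of $1/K$. Extend $u_Z$ by zero up to time $m/K$ and average it over each cell. By Jensen's inequality, $c_k$ is at most the average of $c_{A_Z}$ over cell $k$, unless $\tau_Z$ lies in the interior of that cell. Since always $c_k\le1$,
\[
\E c_k\le\nu(R)+\Pr\Big(\frac{k-1}K<\tau_Z<\frac kK\Big).
\]
The atom $Z=\xi$ has mass $1/V(\xi)$ and gives $\tau_Z=1$. By \eqref{eq:Uprime}, the density of $Z$ on $(0,\xi)$ is at most $\kappa^\xi U(\xi)$, and $d\tau_z/dz\ge1/U(\xi)$. So the last probability is at most $B/K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Cn}]
Put $u_t=\ln(P_t/N_t)$. The inner problem in \eqref{eq:Cn} is then the infimum of those $R$ for which some $n$-step $R$-plan with $m\ge1$ has $\sum_tP_tc_t\le nN$. If $P\le2N$, the plan $m=1$, $u_1=\ln2$ shows that $0\le C_n\le(\ln2)/(2n)$.

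Let $P>2N$. If $0<R<\Gamma_1$, then $\nu(R)P>N$. Taking $P_t=Pp_t$ from Lemma~\ref{lem:discrete}(b) gives $C_n\ge R$. By Lemma~\ref{lem:discrete}(a), $C_n\le R$ whenever $\nu(R)+B(R)/n\le N/P$. Since $\nu'(\Gamma_1)<0$, this holds for some $R=\Gamma_1+O(1/n)$.
\end{proof}

\section{Converse}\label{sec:converse}

Fix a code of rate $R$. Fix also constants $R'>0$ and $\delta\in(0,1)$ with $R'+2\delta\le R$, and an $n$-step $R'$-plan $(m;u_1,\dots,u_m)$. All $o(\cdot)$ terms below are uniform over the code and the plan.

\subsection{Adaptive Babble-and-Push Attack}
We modify the attack of~\cite{LDJLS} in three ways. James leaves the coarse part of large symbols untouched, he adapts his noise variance, and he pushes toward a centroid.

Let $M=\ln n$. Round $X_t$ toward zero to a multiple $Q_t$ of $M$, and put $\tX_t=X_t-Q_t$. Then $|Q_t|\le|X_t|$ and $|\tX_t|\le\min(M,|X_t|)$. Let $d_t=e^{-u_t-\delta}$, and let $G_1,G_2,\dots$ be independent standard Gaussians.

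\titledbox{Adaptive Babble-and-Push Attack}{
\emph{Babble.} For $t\le m$, James makes the output equal to $Y_t=Q_t+\tY_t$, where
\[
\tY_t=(1-d_t)\tX_t+\sqrt{d_t(1-d_t)v_t}\;G_t,\qquad v_t=\delta+\E\big[\tX_t^2\,\big|\,T_{t-1}\big],
\]
and $T_t=(Q_i,\tY_i)_{i\le t}$ is the \emph{transcript}.

\smallskip
\emph{Push.} Write $(W^0,\bX^0)=(W,\bX)$. James draws $(W^1,\bX^1),\dots,(W^L,\bX^L)$ independently from the conditional law of $(W,\bX)$ given $T_m$. For $t>m$ he makes the output equal to $Y_t=\frac1{L+1}\sum_{i=0}^LX^i_t$.}

The code and the earlier steps determine the joint law of $(\bX,T_{t-1})$. So $v_t$ is a known function of $T_{t-1}$, which we take to have values in $[\delta,\delta+M^2]$ everywhere. The attack is therefore causal. If a symbol would take James over his budget, he stops jamming. Below, $\bY$ always denotes the output without this truncation. It is the actual output whenever $\|\bY-\bX\|^2\le nN$.

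\subsection{Analysis}
Let $\cE$ be the event that $W^0,\dots,W^L$ are distinct and $\|\bY-\bX^i\|^2\le nN$ for all $i$. The following is the symmetrization step of~\cite{DJLS13,LDJLS}, stated for lists.

\begin{lemma}\label{lem:symm}
$\Pavg\ge\Pr(\cE)/(L+1)$.
\end{lemma}
\begin{proof}
Given $T_m$, the $L+1$ pairs are independent and identically distributed. Permuting them changes neither $\bY$ nor $\cE$. So the probability that $\cE$ occurs and Bob's list for $\bY$ misses $W^i$ does not depend on $i$. On $\cE$ the list misses some $W^i$, and $\bY$ is the actual output.
\end{proof}

We need two more lemmas, proved in Appendices~\ref{app:babble} and~\ref{app:centroid}.

\begin{lemma}\label{lem:babble}
(a) There is a random variable $\Delta\ge0$ with $\E\Delta=o(n)$ such that every interval $I\subseteq\{1,\dots,m\}$ satisfies
\[
\sum_{t\in I}(Y_t-X_t)^2\le\sum_{t\in I}d_tv_t+\Delta,\qquad
\sum_{t\in I}d_tv_t\le\sum_{t\in I}d_t\tX_t^2+\delta n+\Delta .
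\]
(b) If $\sigma\in\{1,\dots,n\}$ is any function of $\bX$, possibly constant, then $\E\max_w\Pr(W=w\mid T_m,\sigma)=o(1)$.
\end{lemma}

\begin{lemma}\label{lem:centroid}
For every $\eta>0$ there is $q=q(L,\eta)$ with the following property. Among any $q$ vectors of squared norm at most $E$, where $E\le1$, there are $L+1$ that all lie within squared distance $\theta E+2\eta$ of their centroid.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Choose $R'\in(\Gamma_L,R)$ and put $N'=\nu(R')P$, so that $N'<N$. Choose $\delta\le(R-R')/2$ with $4\delta<N-N'$, and let
\begin{equation}\label{eq:pi}
\pi=1-\frac{N'+2\delta}{N-2\delta}>0 .
\end{equation}
By Lemma~\ref{lem:discrete}(a), some $n$-step $R'$-plan satisfies
\begin{equation}\label{eq:afford}
\sum_tc_t\,\E X_t^2\le nN'+O(1).
\end{equation}
James uses this plan. Let $D=\sum_{t\le m}d_tv_t$, a function of $T_m$. Since $d_t\le c_t\le1$ and $\E v_t\le\delta+\E X_t^2$, for large $n$ we have
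\begin{equation}\label{eq:mean}
\E\big[D+\theta\|\bX_{>m}\|^2\big]\le n(N'+2\delta).
\end{equation}

Consider any fixed number of conditionally independent draws $(W^i,\bX^i)$ given $T_m$. Each $(\bX^i,T_m)$ has the law of $(\bX,T_m)$. Two of the messages agree with probability at most $\E\max_w\Pr(W=w\mid T_m)$. By Lemma~\ref{lem:babble}, with probability $1-o(1)$,
\begin{equation}\label{eq:typical}
\text{the $W^i$ are distinct, and}\quad\|\bY_{\le m}-\bX^i_{\le m}\|^2\le D+\delta n\ \text{ for all }i .
\end{equation}

(i) Take $q=q(L,\delta/(2P))$ from Lemma~\ref{lem:centroid} and consider $q$ draws. By \eqref{eq:mean} and Markov's inequality, each draw satisfies $D+\theta\|\bX^i_{>m}\|^2\le n(N-2\delta)$ with probability at least $\pi$. By conditional independence and Jensen's inequality, all $q$ do so with probability at least $\pi^q$.

Suppose that this event and \eqref{eq:typical} both occur. Apply Lemma~\ref{lem:centroid} to the vectors $\bX^i_{>m}/\sqrt{nP}$, with $E$ their largest squared norm. We obtain $L+1$ draws whose suffixes lie within squared distance $n(N-2\delta)-D+\delta n$ of their centroid. The event $\cE$ holds for these $L+1$ draws. All $(L+1)$-subsets have the same law, so
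\[
\Pr(\cE)\ge\pi^q\Big/\binom q{L+1}-o(1).
\]
Lemma~\ref{lem:symm} gives (i).

(ii) For $L=1$, both suffixes are at squared distance $\frac14\|\bX^0_{>m}-\bX^1_{>m}\|^2$ from $\bY_{>m}$. This has mean at most $\frac12\E\|\bX_{>m}\|^2$, because
\[
\E\langle\bX^0_{>m},\bX^1_{>m}\rangle=\E\big\|\E[\bX_{>m}\mid T_m]\big\|^2\ge0 .
\]
By \eqref{eq:mean} and Markov's inequality, $D+\frac14\|\bX^0_{>m}-\bX^1_{>m}\|^2\le n(N-2\delta)$ with probability at least $\pi$. With \eqref{eq:typical} this gives $\Pr(\cE)\ge\pi-o(1)$, so $\Pavg\ge\pi/2-o(1)$. Let $n\to\infty$, then $\delta\to0$, and then $R'\to R$.

(iii) Choose instead $R'\in(\frac12\ln^+(P/N),R)$ and the plan $m=n$, $u_t=2R'$. By Lemma~\ref{lem:babble}(a),
\[
\|\bY-\bX\|^2\le e^{-2R'}nP+\delta n+2\Delta .
\]
For small $\delta$, this is at most $nN$ with probability $1-o(1)$. The word $\bY$ is a function of $T_n$. By Lemma~\ref{lem:babble}(b), a list of size $L$ computed from it contains $W$ with probability $o(1)$.
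\end{proof}

\section{Achievability}\label{sec:ach}

Fix $0<R<R'<\Gamma_L$ and define $\eta>0$ by $\nu(R')P=N+4\eta$. Put $\zeta=\eta/P\in(0,1)$, and fix an integer $K\ge B(R')P/\eta$. We may assume that $K$ divides $n$. For other lengths, apply the result with slightly larger $R$ and $N$ and pad with fewer than $K$ zeros.

Split the block into $K$ chunks of length $n/K$. In this section, subscripts on bold letters index chunks. Take $p_1,\dots,p_K$ from Lemma~\ref{lem:discrete}(b) at rate $R'$, and define
\[
\Phi_k=\frac{nPp_k}K,\qquad F_k=n(N+2\eta)-\theta\sum_{j>k}\Phi_j .
\]
Then $\Phi_k\le\eta n$ and $\sum_k\Phi_k=nP$. For $0\le k\le K$, Lemma~\ref{lem:discrete}(b) says that
\begin{equation}\label{eq:key}
u_1,\dots,u_k\ge0,\quad\sum_{j\le k}u_j\le2KR'\quad\Longrightarrow\quad\sum_{j\le k}\Phi_je^{-u_j}\ge F_k+2\eta n .
\end{equation}
In particular $F_0<0$.

\subsection{Encoding}
We use chunk-wise stochastic encoding, as in~\cite{CJL,LDJLS}. Let $|\cW|=\lceil e^{nR}\rceil$ and let $\cR_1,\dots,\cR_K$ be finite sets of \emph{seeds}. For each $k$, each message $w$ and each $r\in\cR_k$, the codebook contains a vector $\bx_k(w,r)\in\mathbb R^{n/K}$ of squared norm $\Phi_k$. To send $w$, Alice draws independent uniform seeds $r_k\in\cR_k$ and transmits
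\[
\bx_1(w,r_1)\circ\dots\circ\bx_K(w,r_K).
\]
A \emph{$k$-prefix} of $w$ consists of the first $k$ chunks of any such codeword. We say that $\bx_k(w,r)$ \emph{clashes} with a message $w'\ne w$ if $\langle\bx_k(w,r),\bx_k(w',r')\rangle>\zeta\Phi_k$ for some $r'\in\cR_k$.

\begin{lemma}\label{lem:codebook}
There are constants $\ell\ge2$ and $\beta_0>0$ such that, for all large $n$ and all seed sets with $\prod_k|\cR_k|\le e^{\beta_0n}$, some codebook has both of the following properties.
\begin{enumerate}
\item[(G1)] For every $k\ge1$ and $\bz\in\mathbb R^{kn/K}$, at most $\ell$ messages have a $k$-prefix within squared distance $F_k$ of $\bz$.
\item[(G2)] For every $k$ and $w\ne w'$, the chunk $\bx_k(w,r)$ clashes with $w'$ for at most $\ell$ seeds $r$.
\end{enumerate}
\end{lemma}
The proof is in Appendix~\ref{app:codebook}.

\subsection{Decoding}
The decoders of~\cite{CJL,LDJLS} stop at the first chunk where a candidate passes a test. With lists, candidates may appear at different times, and two late candidates may be correlated before either of them appears. Bob handles this by subtracting a fixed fraction of the codewords he has already found.

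\titledbox{List-and-Cancel Decoding}{
\emph{List decoding.} Put $\cL_0=\emptyset$. For $k=1,\dots,K$:
\begin{enumerate}
\item Let $\cZ_k$ be the set of all vectors $\by_k-\frac1{L+1}\sum_{w\in I}\bx_k(w,r_w)$, where $I\subseteq\cL_{k-1}$, $0\le|I|\le L+1$, and the seeds $r_w\in\cR_k$ are arbitrary.
\item Form $\cL_k$ by adding to $\cL_{k-1}$ every message that has a $k$-prefix within squared distance $F_k$ of some point of $\cZ_1\times\dots\times\cZ_k$.
\end{enumerate}
\emph{Consistency check.} A codeword $\bx$ of a message $w$ is \emph{consistent} if $\|\by-\bx\|^2\le nN$ and, for every $k$, its $k$-th chunk clashes with no message in $\cL_{k-1}\setminus\{w\}$. Bob outputs all messages that have a consistent codeword.}

\subsection{Analysis}

\begin{lemma}\label{lem:listsize}
For every $\by$, Bob outputs at most $L$ messages.
\end{lemma}
\begin{proof}
Suppose that distinct messages $w^0,\dots,w^L$ have consistent codewords $\bx^0,\dots,\bx^L$. Put
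\[
I_k=\{i:w^i\in\cL_{k-1}\},\qquad\bz_k=\by_k-\frac1{L+1}\sum_{i\in I_k}\bx^i_k\in\cZ_k .
\]
Expanding the squares gives the identity
\[
\sum_{i=0}^L\|\by_k-\bx^i_k\|^2=\sum_{i\notin I_k}\|\bz_k-\bx^i_k\|^2+|I_k|\big(\|\bz_k\|^2+\theta\Phi_k\big)-\frac2{L+1}\sum_{\substack{i<j\\ \{i,j\}\cap I_k\ne\emptyset}}\langle\bx^i_k,\bx^j_k\rangle .
\]
In each pair of the last sum, one message lies in $\cL_{k-1}$ and the codeword of the other is consistent. So each inner product is at most $\zeta\Phi_k$, and the subtracted term is at most $L\zeta\Phi_k$. Summing over $k$,
\begin{equation}\label{eq:sum}
\sum_{i=0}^L\|\by-\bx^i\|^2\ge\sum_{i=0}^L\Big(\sum_{k:\,i\notin I_k}\|\bz_k-\bx^i_k\|^2+\theta\sum_{k:\,i\in I_k}\Phi_k\Big)-L\eta n .
\end{equation}

Let $k_i$ be the largest $k\in\{0,\dots,K\}$ with $w^i\notin\cL_k$. Then
\[
\sum_{k\le k_i}\|\bz_k-\bx^i_k\|^2>F_{k_i}.
\]
For $k_i\ge1$ this follows from the definition of $\cL_{k_i}$, and for $k_i=0$ from $F_0<0$. Moreover, $i\in I_k$ exactly when $k\ge k_i+2$. So the $i$-th bracket in \eqref{eq:sum} exceeds
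\[
F_{k_i}+\theta\sum_{k\ge k_i+2}\Phi_k\ge n(N+2\eta)-\max_k\Phi_k\ge n(N+\eta).
\]
Thus $\sum_i\|\by-\bx^i\|^2>(L+1)nN$, which contradicts consistency.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ach}]
Let $\lambda$ be the least power of two with $\lambda\ge\max(\ell,K/\varepsilon)$. Define constants $\rho_k=4+2(L+1)\sum_{j<k}\rho_j$, and take $|\cR_k|=\lambda^{\rho_k}$. With $\rho=\sum_{k\le K}\rho_k$, the encoder uses $\rho\log_2\lambda=O(\ln(1/\varepsilon))$ random bits. If $\beta=\beta_0/(2\rho)$ and $\varepsilon\ge e^{-\beta n}$, then Lemma~\ref{lem:codebook} applies for large $n$.

We claim that always $|\cL_{k-1}|\le\lambda^{\rho_k-2}$. This is clear for $k=1$. If it holds up to $k$, then for $j\le k$,
\[
|\cZ_j|\le\big(1+|\cL_{j-1}||\cR_j|\big)^{L+1}\le\lambda^{2(L+1)\rho_j}.
\]
Property (G1) now gives
\[
|\cL_k|\le|\cL_{k-1}|+\ell\prod_{j\le k}|\cZ_j|\le\lambda^{\rho_k-2}+\lambda^{\rho_{k+1}-3}\le\lambda^{\rho_{k+1}-2},
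\]
which proves the claim.

Fix the message and a causal attack. The transmitted codeword is always within squared distance $nN$ of $\by$. The list $\cL_{k-1}$ depends only on $\by_1,\dots,\by_{k-1}$, so by causality it is independent of the seed $r_k$. By (G2), the $k$-th transmitted chunk clashes with another message in $\cL_{k-1}$ with probability at most $\ell\lambda^{\rho_k-2}/\lambda^{\rho_k}\le1/\lambda$. Hence the transmitted codeword is consistent with probability at least $1-K/\lambda\ge1-\varepsilon$. Lemma~\ref{lem:listsize} bounds the list size.
\end{proof}

\section{Summary}
The capacity of the quadratically constrained causal channel is given by \eqref{eq:Gamma} for every signal-to-noise ratio and every fixed list size. The formula comes from measuring James' cost at a fixed rate. That cost is linear in Alice's power profile, and the resulting game is solved by a pair of renewal equations.

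Two related quantities are not determined here. One is the capacity of deterministic codes. For $L=1$ and $P>2N$, Theorem~\ref{thm:random} shows only that it is strictly smaller than $\Ccau$. The other is the best rate at a fixed nonzero error probability when $1<P/N<\kappa_L$.

\appendix
\section{Remaining Proofs}

\subsection{Proof of Lemma~\ref{lem:babble}}\label{app:babble}
Let $\cF_t$ be the $\sigma$-field generated by $T_t$, and let $\cG_t\supseteq\cF_t$ be the one generated by $W,\bX,G_1,\dots,G_t$. We use $|\tX_t|\le M$, $\delta\le v_t\le\delta+M^2$ and $1-d_t\ge1-e^{-\delta}$ throughout.

(a) Define
\[
H_t=\frac{\tY_t^2-d_t(1-d_t)v_t}{(1-d_t)^2}.
\]
This is $\cF_t$-measurable, and $\E[H_t\mid\cG_{t-1}]=\tX_t^2$. Hence $\E[H_t\mid\cF_{t-1}]=v_t-\delta$. It follows that
\[
e_t:=\tX_t^2+\delta-v_t=(\tX_t^2-H_t)+(H_t-v_t+\delta)
\]
is the sum of a martingale difference for $(\cG_t)$ and one for $(\cF_t)$. Since $Y_t-X_t=-d_t\tX_t+\sqrt{d_t(1-d_t)v_t}\,G_t$, the variable
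\[
f_t:=(Y_t-X_t)^2-d_t^2\tX_t^2-d_t(1-d_t)v_t
\]
is also a martingale difference for $(\cG_t)$.

All three differences have second moment $O(M^4)$, and the $d_t\le1$ are deterministic. Consider the three sequences $d_te_t$, $d_t^2e_t$ and $f_t$. By Doob's $L^2$ inequality, the largest absolute partial sum of each has mean $O(M^2\sqrt n)=o(n)$. Let $\Delta$ be twice the sum of these three maxima. Part (a) follows from
\[
(Y_t-X_t)^2=d_tv_t+d_t^2(e_t-\delta)+f_t,\qquad d_tv_t=d_t(\tX_t^2+\delta)-d_te_t .
\]

(b) This is a change-of-measure argument of the kind used in~\cite{VH}. Fix a value $\mathbf q$ of $\mathbf Q=(Q_1,\dots,Q_m)$, so that each $v_t$ becomes a function of $\tilde y_1,\dots,\tilde y_{t-1}$. Write $\varphi(\cdot\,;\mu,v)$ for the Gaussian density with mean $\mu$ and variance $v$. For a codeword $\bx$ with coarse part $\mathbf q$, put
\[
f_{\bx}(\tilde\by)=\prod_{t\le m}\varphi\big(\tilde y_t;(1-d_t)\tilde x_t,\,d_t(1-d_t)v_t\big),\qquad
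g_{\mathbf q}(\tilde\by)=\prod_{t\le m}\varphi\big(\tilde y_t;0,\,(1-d_t)v_t\big).
\]
The first is the conditional density of $\widetilde{\bY}=(\tY_1,\dots,\tY_m)$ given $\bX=\bx$. The second is a probability density that depends only on $\mathbf q$. We have
\[
\ln\frac{f_{\bX}(\widetilde\bY)}{g_{\mathbf Q}(\widetilde\bY)}=\frac12\sum_{t\le m}\Big(u_t+\delta-G_t^2+\frac{\tY_t^2}{(1-d_t)v_t}\Big).
\]
Given $\cF_{t-1}$, the last fraction has conditional mean at most $1$. Its second moment is $O(M^4)$. Apply Chebyshev's inequality to its centered sum and to $\sum_t(G_t^2-1)$. Since $\sum_tu_t\le2nR'$, we get $f_{\bX}(\widetilde\bY)\le e^{n(R'+\delta)}g_{\mathbf Q}(\widetilde\bY)$ with probability $1-o(1)$.

The integer vector $\mathbf Q/M$ has squared norm, and hence $\ell_1$-norm, at most $k=\lfloor nP/M^2\rfloor=o(n)$. So $(\mathbf Q,\sigma)$ takes at most $n2^k\binom{n+k}k=e^{o(n)}$ values. For any estimator $\phi$ of $W$ from $(T_m,\sigma)$,
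\begin{align*}
\Pr(\phi=W)&\le o(1)+\frac{e^{n(R'+\delta)}}{|\cW|}\sum_{\mathbf q,\,j}\sum_{w}\int\one\{\phi(\mathbf q,\tilde\by,j)=w\}\,g_{\mathbf q}(\tilde\by)\,d\tilde\by\\
&\le o(1)+e^{n(R'+\delta-R)+o(n)}=o(1).
\end{align*}
Taking $\phi$ to be the maximum a posteriori estimator proves (b). \qed

\subsection{Proof of Lemma~\ref{lem:centroid}}\label{app:centroid}
This is the standard Ramsey argument for Plotkin-type list-decoding bounds~\cite{Blinovsky,ABP,ZV}. We include it because James needs the center to be the centroid, which he can compute one coordinate at a time.

Call the vectors $\bz^1,\dots,\bz^q$, and color the pair $\{i,j\}$ by $\lfloor\|\bz^i-\bz^j\|^2/\eta\rfloor$. There are at most $4/\eta+1$ colors. Fix an integer $k\ge\max(L+1,1+1/\eta)$. If $q$ is large enough, Ramsey's theorem gives $k$ vectors whose pairwise squared distances all lie in one interval $[\omega,\omega+\eta)$. For these vectors,
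\[
\binom k2\omega\le\sum_{i<j}\|\bz^i-\bz^j\|^2=k\sum_i\|\bz^i\|^2-\Big\|\sum_i\bz^i\Big\|^2\le k^2E .
\]
So $\omega\le2E+2\eta$. Take any $L+1$ of them, with centroid $\bar\bz$. With sums now over these $L+1$ vectors,
\[
\|\bz^i-\bar\bz\|^2=\frac{\sum_j\|\bz^i-\bz^j\|^2}{L+1}-\frac{\sum_{j<l}\|\bz^j-\bz^l\|^2}{(L+1)^2}\le\theta(\omega+\eta)-\frac{\theta\omega}2\le\theta E+2\eta .
\]
This proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:codebook}}\label{app:codebook}
Let $n'=n/K$, and draw all the vectors $\bx_k(w,r)$ independently and uniformly from their spheres. If $\bX$ is uniform on the sphere of squared radius $\Phi$ in $\mathbb R^{n'}$, then for every $\bz$ and $u\ge0$,
\begin{equation}\label{eq:cap}
\Pr\big(\|\bX-\bz\|^2\le\Phi e^{-u}\big)\le e^{-u(n'-1)/2}.
\end{equation}
Indeed, the cap in question lies on the boundary of the intersection of two balls. This intersection is a convex subset of the ball of squared radius $\Phi e^{-u}$ around $\bz$. Surface area is monotone under inclusion of convex bodies, which gives \eqref{eq:cap}.

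\emph{(G1).} Fix $k$ with $F_k\ge0$, a point $\bz$, a message, and a choice of seeds. For the resulting chunks put $u_j=\ln^+(\Phi_j/\|\bx_j-\bz_j\|^2)$, so that $\|\bx_j-\bz_j\|^2\ge\Phi_je^{-u_j}$. If the prefix lies within squared distance $F_k+\eta n$ of $\bz$, then \eqref{eq:key} forces $\sum_{j\le k}u_j>2KR'$.

The variables $(n'-1)u_j/2$ are independent. By \eqref{eq:cap}, each is stochastically dominated by a unit exponential. A sum of $K$ independent unit exponentials exceeds $(n-K)R'$ with probability $e^{-nR'+o(n)}$.

Take $\beta_0\le(R'-R)/2$. A union bound over seeds shows that a given message has such a prefix with probability at most $e^{-n(R'-\beta_0)+o(n)}$. Different messages are independent. So the probability that $\ell$ or more messages have one is at most $e^{-\ell n(R'-R)/2+o(n)}$.

Only points with $\|\bz\|\le\sqrt{nP}+\sqrt{n(N+2\eta)}$ matter for (G1). Choose a constant $c_1>0$ so small that $(\sqrt{F_k}+c_1\sqrt n)^2\le F_k+\eta n$. These points have a $c_1\sqrt n$-net of size $e^{O(n)}$. For a large constant $\ell$, a union bound over the net and over $k$ gives (G1) with probability $1-o(1)$.

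\emph{(G2).} If $\|\bx\|^2=\|\bx'\|^2=\Phi$ and $\langle\bx,\bx'\rangle>\zeta\Phi$, then $\|\bx-\zeta\bx'\|^2<(1-\zeta^2)\Phi$. By \eqref{eq:cap}, for fixed $\bx'$ this has probability at most $e^{-c_2n}$, where $c_2>0$ is a constant. Require also $\beta_0\le c_2/4$.

Condition on the chunks of $w'$. The chunks $\bx_k(w,r)$, $r\in\cR_k$, then clash with $w'$ independently, each with probability at most $e^{(\beta_0-c_2)n}$. So $\ell$ or more of them clash with probability at most $e^{\ell(2\beta_0-c_2)n}\le e^{-\ell c_2n/2}$. For a large constant $\ell$, a union bound over the at most $K|\cW|^2$ triples $(k,w,w')$ gives (G2) with probability $1-o(1)$. \qed

\subsection{Proof of Theorem~\ref{thm:random}}\label{app:random}
Let $\gamma(R)=e^{-\max(a,2R)}/(2V(\xi(R)))$. This function is continuous, and $0<\gamma\le\nu$. Since $\nu(\Ccau)P=N$, we can choose $0<R'<R_0<\Ccau$ with
\[
N':=\nu(R')P-\gamma(R')N<N .
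\]
Write $\nu=\nu(R')$ and $\gamma=\gamma(R')$. Choose $\delta\in(0,1)$ with $R'+2\delta\le R_0$ and $4\delta<N-N'$. Define $\pi$ by \eqref{eq:pi} with this $N'$.

\paragraph{Choice of plan}
Let $\sigma$ be the first time $j$ with $\|\bX_{\le j}\|^2>n(P-N)$, and put $\sigma=n$ if there is none. James recognizes this time when it arrives. We have
\[
\sum_{t<\sigma}X_t^2\le n(P-N),\qquad\sum_{t>\sigma}X_t^2<nN .
\]
For an $n$-step plan, let $c_t'=c_t/2$ if $m=n$ and $t\ge\sigma$, and let $c'_t=c_t$ otherwise. Fix $\bX$ and average over the random $R'$-plan of Lemma~\ref{lem:discrete}(a). The mean of $c_t'$ is at most $\nu+B/n-\gamma\one\{t\ge\sigma\}$. So the mean of $\sum_tc'_tX_t^2$ is at most
\[
(\nu-\gamma)\|\bX\|^2+\gamma\sum_{t<\sigma}X_t^2+BP\le nN'+BP .
\]
Hence some fixed plan has $\E\sum_tc_t'X_t^2\le nN'+BP$. If this plan has $m<n$, then \eqref{eq:afford} holds, and the proof of Theorem~\ref{thm:converse}(ii) gives $\Pavg\ge\pi/2-o(1)$. So assume $m=n$.

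\paragraph{An experiment that is not causal}
Run the babble on all of $\bX=\bX^0$, obtaining $T_n$ and $\bY$. Draw $(W^1,\bX^1)$ from the conditional law of $(W,\bX)$ given $(T_n,\sigma)$. Put
\[
\bY'=\bY_{\le\sigma}\circ\tfrac12(\bX^0_{>\sigma}+\bX^1_{>\sigma}),\qquad
\Lambda=\sum_{t\le\sigma}d_tv_t+\tfrac14\|\bX^0_{>\sigma}-\bX^1_{>\sigma}\|^2 .
\]
By Lemma~\ref{lem:babble}, with probability $1-o(1)$ we have $W^1\ne W$ and $\|\bY'-\bX^i\|^2\le\Lambda+\delta n$ for $i=0,1$.

Given $(T_n,\sigma)$, the two codewords are independent and identically distributed, and $\bY_{>\sigma}$ is fixed. Therefore $\E\|\bX^0_{>\sigma}-\bX^1_{>\sigma}\|^2\le2\,\E\|\bX_{>\sigma}-\bY_{>\sigma}\|^2$. Lemma~\ref{lem:babble}(a) and $\tX_\sigma^2\le M^2$ give
\[
\E\Lambda\le\E\Big[\sum_{t\le\sigma}d_t\tX_t^2+\frac12\sum_{t>\sigma}d_t\tX_t^2\Big]+\frac32\delta n+o(n)
\le\E\sum_tc'_tX_t^2+\frac32\delta n+o(n).
\]
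For large $n$ this is at most $n(N'+2\delta)$. By Markov's inequality, with probability at least $\pi-o(1)$ the two messages differ and both codewords are within squared distance $nN$ of $\bY'$. By symmetry, as in Lemma~\ref{lem:symm},
\[
\Pr\big(\|\bY'-\bX\|^2\le nN\text{ and Bob errs on }\bY'\big)\ge\pi/2-o(1).
\]

\paragraph{A causal attack}
James babbles up to time $\sigma$. He then runs his own copy of the decoder on $\bX_{\le\sigma}\circ\mathbf 0$. This word is the output of a legal causal attack, namely cancelling every symbol after time $\sigma$. So he recovers $W$ with probability at least $1-\Pavg$. He also guesses Alice's $b$ random bits uniformly. This guess is right with probability $2^{-b}$, independently of all the events above.

When both the message and the bits are right, he knows $\bX$. He can then simulate the rest of the experiment and produce $\bY'$, stopping as before if his budget would be exceeded. Consequently
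\[
\Pavg\ge2^{-b}\big(\pi/2-o(1)-\Pavg\big).
\]
For large $n$ this gives $\Pavg\ge2^{-b}\pi/5$. \qed

\end{document}
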